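\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Icosahedral Symmetric Fifth Power]
{On the Cuspidality of the Symmetric Fifth Power
of an Icosahedral Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This Note gives a short proof of a theorem of S.~Wang.
Fix a number field $F$, and write $\G_F$ for its absolute Galois group
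and $\A_F$ for its adeles. A continuous representation
$\rho:\G_F\to GL_2(\C)$ is \emph{icosahedral} if its projective image is
$A_5$. It is \emph{modular} if $L(s,\rho)=L(s,\pi_f)$ for a cuspidal
automorphic representation $\pi=\pi_\infty\otimes\pi_f$ of $GL_2(\A_F)$.
As usual, such an equality of Euler products is meant place by place.
We call $\rho$ \emph{strongly modular} if $\rho$ and
$\rho^\tau=\tau\circ\rho$ are both modular, for some automorphism $\tau$
of $\C$ with $\tau(\sqrt5)=-\sqrt5$.

\begin{main}[{\cite[Theorem A]{Wa}}] \label{TM:A}
If $\rho:\G_F\to GL_2(\C)$ is icosahedral and strongly modular, then
\[
    L(s,\sym^5(\rho))=L(s,\Pi_f)
\]
for some cuspidal automorphic representation $\Pi$ of $GL_6(\A_F)$.
\end{main}

Nothing is assumed about $F$, the determinant or the parity of $\rho$.
The hypothesis is that of \cite{Wa}: the statement there names only the
form attached to $\rho$, but the definition of strong modularity and both
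proofs involve $\rho^\tau$ as well. Our proof shows that $\Pi$ and
$\sym^5(\rho)$ have the same Langlands parameter at every place.

\medskip

The earlier proofs begin with the fact that $\sym^5(\rho)$ is a twist of
$\rho^\tau\otimes\sym^2(\rho)$. Kim \cite{K} saw that automorphy then
follows from the transfers of Gelbart--Jacquet \cite{GJ} and Kim--Shahidi
\cite{KS}. To obtain this fact, Wang identifies the commutator subgroup of
$\rho(\G_F)$ with $SL_2(\mathbb F_5)$, writes $\rho(\G_F)$ as a central
product, and uses the character table of $SL_2(\mathbb F_5)$.

Cuspidality, which is Wang's contribution, has been reached by two routes.
One takes the irreducibility of $\sym^5(\rho)$ from the same table, and
compares a Rankin--Selberg pole with the order of an Artin $L$--function
at $s=1$; that order is known through Brauer induction and the
nonvanishing of Hecke $L$--functions
(\cite[Proposition 3.1]{Wa}, \cite[Proposition 1.3.4]{R1}).
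The other uses the symmetric fourth power transfer or a cuspidality
criterion for $GL(2)\times GL(3)$
(\cite[Theorem B]{Wa}, \cite{RW}, \cite[Theorem A$'$]{R1},
\cite[Proposition 2.1]{R2}).

\medskip

We keep Kim's construction of $\Pi$ and Wang's idea of counting a
Rankin--Selberg pole. The material supporting them is replaced by two
formulas. The first is the known tensor relation with its twist made
explicit,
\begin{equation} \label{EQ:tensor}
    \sym^5(\rho)\cong\rho^\tau\otimes(\det\rho)^r\otimes\Ad(\rho),
\end{equation}
where $\Ad(\rho)=\sym^2(\rho)\otimes(\det\rho)^{-1}$ and the integer $r$
is read off from $\tau$. The second is
\begin{equation} \label{EQ:zeta}
    L^S(s,\Pi\times\tilde\Pi)^2=\zeta_K^S(s)\,\zeta_M^S(s),
\end{equation}
where $K$ and $M$ are fields of degrees $60$ and $12$ over $F$, and $S$ is
a finite set of places. A Dedekind zeta function has a simple pole at
$s=1$, so \eqref{EQ:zeta} forces $\Pi$ to be cuspidal.

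Each formula is checked in a few lines on the eigenvalues of a single
matrix $\rho(g)$. We never determine the group $\rho(\G_F)$. We use no
character table, no irreducibility of $\sym^5(\rho)$, no theorem on Artin
$L$--functions at $s=1$, no symmetric fourth power, and no cuspidality
criterion for $GL(2)\times GL(3)$. The automorphic input consists of the
general results quoted as Theorems \ref{T:201} and \ref{T:301}; as in the
earlier proofs, the deepest is the existence of the Kim--Shahidi product.
No result of \cite{Wa} is used, and its other theorems are not treated
here.

\medskip

Two further debts should be recorded. Ramakrishnan \cite{R2} compares
eigenvalues in the opposite direction: he assumes a relation like
\eqref{EQ:tensor} and deduces constraints on Satake parameters.
Formula \eqref{EQ:zeta} is an explicit case of Artin's method \cite{Ar} of
expressing a rational character through permutation characters induced
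from cyclic subgroups. We know of no earlier use of it for
Theorem \ref{TM:A}.

\section{Two Identities for Icosahedral Representations}
\label{S:1}

Let $\rho$ be icosahedral. Let $K$ be the field cut out by the associated
projective representation, so that $\mathrm{Gal}(K/F)\cong A_5$, and let
$M\subset K$ be the fixed field of a subgroup $C$ of order $5$.

Take $g\in\G_F$, and let $n\in\{1,2,3,5\}$ be the order of its image in
$A_5$. The matrix $\rho(g)$ has finite order, so it is diagonalizable, and
its eigenvalues can be written
\[
    b,\ bz \qquad (z \text{ a primitive $n$-th root of unity}),
\]
with $b$ a root of unity. Those of $\sym^5(\rho)(g)$ are $b^5z^j$ for
$0\le j\le5$.

Let $N$ be the order of $\rho(\G_F)$, a multiple of $60$. On the $N$-th
roots of unity, $\tau$ acts as $x\mapsto x^k$ with $k$ prime to $N$. Since
$\tau$ moves $e^{2\pi i/5}+e^{-2\pi i/5}=(\sqrt5-1)/2$, we have
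$k\equiv\pm2\pmod 5$. As $k$ is odd, we may write
\[
    k=5-2r,\qquad r\in\mathbb Z,\qquad r\equiv1\text{ or }4\pmod5.
\]

\begin{lemma} \label{T:101}
With this $r$, the isomorphism \eqref{EQ:tensor} holds.
\end{lemma}

\begin{proof}
The eigenvalues of $\rho^\tau(g)$ are $b^k$ and $b^kz^k$. Multiplying by
$\det\rho(g)^r=b^{2r}z^r$ gives $b^5z^r$ and $b^5z^{5-r}$. The eigenvalues
of $\Ad(\rho)(g)$ are $z^{-1},1,z$. So on the right side of
\eqref{EQ:tensor}, $g$ has the eigenvalues $b^5z^j$ with $j$ in the list
\[
    r-1,\quad r,\quad r+1,\qquad 4-r,\quad 5-r,\quad 6-r.
\]
We claim that modulo $n$ this is a rearrangement of $0,1,\dots,5$.
For $r=1$ or $4$ it is one already in $\mathbb Z$. This settles
$n=1,2,5$, because $r\equiv1$ or $4\pmod n$ in these cases. For $n=3$,
both lists consist of two runs of three consecutive integers, and so
contain each residue twice. Thus the two sides of \eqref{EQ:tensor} have
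the same character. Having finite image, they are isomorphic.
\end{proof}

For a finite extension $E/F$, let $f_E(g)$ be the number of fixed points
of $g$ on $\G_F/\G_E$.

\begin{lemma} \label{T:102}
For every $g\in\G_F$,
\[
    2\,\bigl|\tr\sym^5(\rho)(g)\bigr|^2=f_K(g)+f_M(g).
\]
\end{lemma}

\begin{proof}
The left side is $2\,|1+z+\dots+z^5|^2$, which equals $72,0,0,2$ for
$n=1,2,3,5$ respectively. The set $\G_F/\G_K$ is $A_5$ acting on itself by
translation, so $f_K(g)=60,0,0,0$. The set $\G_F/\G_M=A_5/C$ is the set of
vertices of a regular icosahedron, acted on by its rotation group.
A rotation of order $5$ fixes two vertices, and one of order $2$ or $3$
fixes none, so $f_M(g)=12,0,0,2$.
\end{proof}

\section{Cuspidality from Dedekind Zeta Functions}
\label{S:2}

In this section $S$ is a finite set of places of $F$, containing the
archimedean places and those where any representation under discussion
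ramifies. A superscript $S$ removes the Euler factors at, or above, $S$.
For $v\notin S$, let $q_v$ be the norm of $v$ and $\Fr_v$ a Frobenius
element. We need the following standard fact.

\begin{theorem}[Jacquet--Shalika \cite{JS}, Shahidi \cite{Sh}]
\label{T:201}
Let $\sigma$ and $\sigma'$ be unitary cuspidal representations of
$GL_m(\A_F)$ and $GL_{m'}(\A_F)$. The meromorphic function
$L^S(s,\sigma\times\tilde\sigma')$ has no zero at $s=1$, and it has a pole
there if $\sigma\cong\sigma'$.
\end{theorem}

\begin{proposition} \label{T:202}
Let $\rho$ be icosahedral, and let
$\Pi=\sigma_1\boxplus\dots\boxplus\sigma_t$ be an isobaric sum of unitary
cuspidal representations. Suppose that for each $v\notin S$ the Satake
parameters of $\Pi_v$ are the eigenvalues of $\sym^5(\rho)(\Fr_v)$.
Then \eqref{EQ:zeta} holds, and $\Pi$ is cuspidal.
\end{proposition}

\begin{proof}
The Satake parameters are roots of unity, so those of $\tilde\Pi_v$ are
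their complex conjugates. Hence, for $\Re(s)>1$,
\[
    \log L^S(s,\Pi\times\tilde\Pi)
    =\sum_{v\notin S}\sum_{m\ge1}
    \frac{\bigl|\tr\sym^5(\rho)(\Fr_v^m)\bigr|^2}{m\,q_v^{ms}}.
\]
Let $E$ be $K$ or $M$. The places of $E$ above $v\notin S$ correspond to
the cycles of $\Fr_v$ on $\G_F/\G_E$, the residue degree being the length
of the cycle. Therefore
\[
    \log\zeta_E^S(s)
    =\sum_{v\notin S}\sum_{m\ge1}\frac{f_E(\Fr_v^m)}{m\,q_v^{ms}},
\]
and Lemma \ref{T:102} gives \eqref{EQ:zeta}.

The right side of \eqref{EQ:zeta} has a pole of order $2$ at $s=1$.
The left side is $\prod_{i,j}L^S(s,\sigma_i\times\tilde\sigma_j)^2$, which
by Theorem \ref{T:201} has a pole of order at least $2t$. So $t=1$.
\end{proof}

\section{Modularity of $\sym^5(\rho)$}
\label{S:3}

It remains to construct $\Pi$. Write $\phi_v(\pi)$ for the Langlands
parameter of the local component $\pi_v$. If $\lambda$ is a continuous
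complex representation of $\G_F$, write $\pi\leftrightarrow\lambda$ when,
at \emph{every} place $v$, $\phi_v(\pi)$ is the restriction of $\lambda$
to the Weil group of $F_v$. All local $L$--factors of $\pi$ and $\lambda$
then agree. We identify characters of $\G_F$ with idele class characters
of finite order.

\begin{theorem} \label{T:301}
Let $\pi$ be a unitary cuspidal representation of $GL_2(\A_F)$.

\textnormal{(1) (Langlands \cite[\S3]{La}; see also
\cite[Proposition 4.1]{Ge})}
If $\lambda:\G_F\to GL_2(\C)$ is continuous and irreducible, and
$L(s,\pi_v)=L_v(s,\lambda)$ for almost all $v$, then
$\pi\leftrightarrow\lambda$.

\textnormal{(2) (Gelbart--Jacquet \cite{GJ})}
If $\pi\not\cong\pi\otimes\eta$ for every idele class character
$\eta\ne1$, then there is a unitary cuspidal representation $\Ad(\pi)$ of
$GL_3(\A_F)$ with $\phi_v(\Ad(\pi))=\Ad(\phi_v(\pi))$ for all $v$.

\textnormal{(3) (Kim--Shahidi \cite[Theorem A]{KS})}
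If $\sigma$ is a unitary cuspidal representation of $GL_3(\A_F)$, then
there is an automorphic representation $\pi\boxtimes\sigma$ of
$GL_6(\A_F)$ with
$\phi_v(\pi\boxtimes\sigma)=\phi_v(\pi)\otimes\phi_v(\sigma)$ for all $v$.
It is an isobaric sum of unitary cuspidal representations.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{TM:A}]
Let $\pi$ and $\pi'$ be the cuspidal representations attached to $\rho$
and $\rho^\tau$. Their central characters are $\det\rho$ and
$\det\rho^\tau$, so they are unitary. By (1),
$\pi\leftrightarrow\rho$ and $\pi'\leftrightarrow\rho^\tau$.

We check that (2) applies to $\pi$. If $\pi\cong\pi\otimes\eta$, then
$\eta^2=1$ by comparing central characters, and
$\eta\cdot\tr\rho=\tr\rho$ on $\G_F$ by the Chebotarev density theorem.
On $\G_K$ the representation $\rho$ is scalar, so its trace never vanishes
there. Hence $\eta$ factors through $A_5$, and $\eta=1$.

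By (2) and (3) we may now form
\[
    \Pi=\bigl(\pi'\otimes(\det\rho)^r\bigr)\boxtimes\Ad(\pi),
\]
an isobaric sum of unitary cuspidal representations. Lemma \ref{T:101}
gives $\Pi\leftrightarrow\sym^5(\rho)$. In particular
$L(s,\sym^5(\rho))=L(s,\Pi_f)$, ramified factors included.
By Proposition \ref{T:202}, $\Pi$ is cuspidal.
\end{proof}

\begin{thebibliography}{RW}

\bibitem[Ar]{Ar} E.~Artin,
\emph{\"Uber eine neue Art von $L$-Reihen},
Abh. Math. Sem. Univ. Hamburg \textbf{3} (1924), 89--108.

\bibitem[Ge]{Ge} S.~Gelbart,
\emph{Three lectures on the modularity of $\bar\rho_{E,3}$ and the
Langlands reciprocity conjecture},
in Modular Forms and Fermat's Last Theorem, Springer, 1997, 155--207.

\bibitem[GJ]{GJ} S.~Gelbart and H.~Jacquet,
\emph{A relation between automorphic representations of $GL(2)$ and
$GL(3)$},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem[JS]{JS} H.~Jacquet and J.~Shalika,
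\emph{On Euler products and the classification of automorphic
representations} I, II,
Amer. J. Math. \textbf{103} (1981), 499--558 and 777--815.

\bibitem[K]{K} H.~Kim,
\emph{An example of non-normal quintic automorphic induction and
modularity of symmetric powers of cusp forms of icosahedral type},
Invent. Math. \textbf{156} (2004), 495--502.

\bibitem[KS]{KS} H.~Kim and F.~Shahidi,
\emph{Functorial products for $GL_2\times GL_3$ and the symmetric cube for
$GL_2$}, with an appendix by C.~Bushnell and G.~Henniart,
Ann. of Math. (2) \textbf{155} (2002), 837--893.

\bibitem[La]{La} R.~P.~Langlands,
\emph{Base Change for $GL(2)$},
Ann. of Math. Studies \textbf{96}, Princeton University Press, 1980.

\bibitem[R1]{R1} D.~Ramakrishnan,
\emph{Remarks on the symmetric powers of cusp forms on $GL(2)$},
Contemp. Math. \textbf{488} (2009); arXiv:0710.0676.

\bibitem[R2]{R2} D.~Ramakrishnan,
\emph{Icosahedral fibres of the symmetric cube and algebraicity},
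Clay Math. Proc. \textbf{13} (2011); arXiv:0812.4787.

\bibitem[RW]{RW} D.~Ramakrishnan and S.~Wang,
\emph{A cuspidality criterion for the functorial product on
$GL(2)\times GL(3)$ with a cohomological application},
Int. Math. Res. Not. 2004, no.~27, 1355--1394.

\bibitem[Sh]{Sh} F.~Shahidi,
\emph{On certain $L$-functions},
Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem[Wa]{Wa} S.~Wang,
\emph{On the symmetric powers of cusp forms on $GL(2)$ of icosahedral
type}, arXiv:math/0301074 (2003).

\end{thebibliography}

\end{document}
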